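\documentclass[reqno,11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ta}{\boldsymbol{\tau}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[1]{\langle#1\rangle}
\newcommand{\ub}{\overline{u}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Vanishing viscosity with Navier boundary conditions]
{A short proof of the vanishing viscosity rate for Navier boundary
conditions in a bounded planar domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelliher bounded the rate at which solutions to the Navier-Stokes
equations with Navier boundary conditions in a bounded planar domain
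$\Omega$ converge, in $L^\infty([0,T];L^2(\Omega)\cap L^2(\partial\Omega))$,
to the solution to the Euler equations with Yudovich initial vorticity.
We give a short proof of this theorem that uses weak solutions only. We
truncate the boundary value of the vorticity at a height $k$, estimate the
vorticity by duality, and find that the velocity is $O(k^{2/3})$, so that
for large $k$ nothing has been truncated. This replaces the theory of strong
solutions and compatible initial data on which the earlier proof rests. The
domain may be multiply connected, and the friction coefficient need only be
bounded.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\noindent Throughout, $\Omega\subset\R^2$ is a bounded domain, possibly
multiply connected, whose boundary $\Gamma$ is of class $C^{2,\epsilon}$ for
some $\epsilon>0$. We study the Navier-Stokes equations with viscosity $\nu$
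under the \textit{Navier boundary conditions}, which in terms of the
vorticity $\omega(u)=\partial_1u^2-\partial_2u^1$ read
\begin{equation}\label{e:Navier}
    u\cdot\n=0 \quad\text{and}\quad
    \omega(u)=(2\kappa-\alpha)\,u\cdot\ta \quad\text{on }\Gamma.
\end{equation}
Here $\n$ is the outward unit normal, $\ta$ is $\n$ rotated counterclockwise
through a right angle, and the curvature $\kappa$ is given by
$\partial_{\ta}\n=\kappa\ta$. The friction coefficient $\alpha$ lies in
$L^\infty(\Gamma)$ and may have either sign.

For simply connected domains, convergence to a solution to the Euler
equations as $\nu\to0$ was proved by Clopeau, Mikeli\'c, and Robert
\cite{CMR} for bounded initial vorticity, and, along a subsequence, by Lopes
Filho, Nussenzveig Lopes, and Planas \cite{FLP} for initial vorticity in
$L^p$, $p>2$. The main result of Kelliher's paper \cite{K}, its Theorem 8.4,
allows multiply connected domains and bounds the rate of convergence when the
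initial vorticity lies in the uniqueness class of Yudovich \cite{Y1995}. It
assumes that $\Gamma$ is $C^{2,1/2+\epsilon}$ and that $\alpha$ is in
$H^{1/2+\epsilon}(\Gamma)+C^{1/2+\epsilon}(\Gamma)$. We reprove it, under the
weaker assumptions above, as Theorem~\ref{T:Main} and
Corollary~\ref{C:Printed}.

The difficulty in the theorem is to bound the vorticity independently of
$\nu$. The formal argument, from Lemma 3 of \cite{FLP}, is brief. If
$\Lambda$ is the supremum of $\abs{\omega}$ on $[0,T]\times\Gamma$, the
maximum principle bounds $\omega$ in $L^p(\Omega)$ by $C(1+\Lambda)$, and
then \eqref{e:Navier} and interpolation bound $\Lambda$ by a sublinear
function of itself. To use this, one must know beforehand that $\Lambda$ is
finite and that $\omega$ is regular enough for the maximum principle. In
\cite{CMR,FLP,K} this is arranged in several stages. The initial velocity is
approximated, through a fixed point argument, by ``compatible'' fields that
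satisfy \eqref{e:Navier}. For these, solutions in $C([0,T];H^2(\Omega))$ are
built from a Galerkin basis satisfying \eqref{e:Navier}, estimates on the
time-differentiated equation, and an elliptic bootstrap. The bound is proved
for those solutions, and the approximation is then removed. (See Theorem 2.3
of \cite{CMR}, Lemma 2 and Proposition 1 of \cite{FLP}, and Section 7 and
Appendix A of \cite{K}.) The recent papers of Demmel and Wiedemann \cite{DW}
and Demmel \cite{D}, which prove strong convergence of the vorticity, the
latter for all $p>1$, also rely on compatible data and the strong solutions
of \cite{CMR}.

We need none of these stages. We cut off the right side of the vorticity
condition in \eqref{e:Navier} at height $k$, so that $\Lambda\le k$ by
construction. The cutoff is Lipschitz, so the textbook construction of weak
solutions is unaffected (Section~\ref{S:Existence}). One test function in the
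weak formulation then does the work of the maximum principle, and
interpolation shows that the cutoff is never reached if $k$ is large
(Section~\ref{S:Vorticity}). No derivative of the vorticity is ever
estimated, which is why $\alpha$ needs no smoothness.

Several ingredients are borrowed. The interpolation that closes the estimate
is that of \cite{FLP}. Testing against a solution to the adjoint equation is
the classical method of transposition \cite{LM}. Crippa and Spirito \cite{CS}
use duality for the inviscid limit without boundaries, and Section 4 of
\cite{D} uses explicit supersolutions to the adjoint equation to control the
flux through the boundary. Truncation is also a standard device: Chemetov and
Antontsev \cite{CA}, for permeable walls, truncate the vorticity in the
equation for the stream function, within a scheme of smooth approximations.
Finally, the passage from the uniform bound to the rate in
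Section~\ref{S:VV} is Yudovich's energy argument \cite{Y1995} as adapted in
\cite{K2004,K} (see \cite{Ch} for bounded vorticity in the plane). We give it
in full but claim no novelty for it. Our contribution is to place the
truncation in the boundary condition, where together with duality it lets the
whole proof run in the energy class.

We write $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$ and $(\cdot,\cdot)$
for the inner product of $L^2(\Omega)$. We set $v^\perp=(-v^2,v^1)$ and
$\nabla^\perp=(-\partial_2,\partial_1)$, and sum over repeated indices.
Constants $C$ may change from line to line, but never depend on $\nu$ or $k$.

\section{Function Spaces}\label{S:Spaces}

\noindent Let
\[
    H=\{v\in L^2(\Omega)^2:\dv v=0\text{ in }\Omega,\
        v\cdot\n=0\text{ on }\Gamma\},\qquad V=H\cap H^1(\Omega)^2,
\]
with the $L^2$- and $H^1$-norms, respectively. The embedding $V\subset H$ is
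dense and compact, and we regard $H$ as a subspace of $V'$. The space
\[
    X_T=\{u\in L^2([0,T];V):u'\in L^2([0,T];V')\}
\]
embeds continuously in $C([0,T];H)$ and compactly in $L^2([0,T];H)$, and
\begin{equation}\label{e:Product}
    \frac{d}{dt}(u,v)=\pair{u',v}+\pair{v',u}\qquad\text{for }u,v\in X_T
\end{equation}
(Lemma 1.2 and Theorem 2.1 in Chapter III of \cite{T}). We use the standard
Ladyzhenskaya, trace, and Gagliardo-Nirenberg inequalities,
\begin{align}
    \norm{v}_4^2+\norm{v}_{L^2(\Gamma)}^2
        &\le C\norm{v}_2\norm{v}_{H^1},\label{e:Lady}\\
    \norm{v}_{C(\overline\Omega)}
        &\le C\norm{v}_2^{1/3}\norm{v}_{W^{1,4}}^{2/3}.\label{e:GN}
\end{align}
For $u,v,z\in V$ and $\psi\in H^1_0(\Omega)$, integration by parts gives
\begin{equation}\label{e:Parts}
    (u\cdot\nabla v,z)=-(u\cdot\nabla z,v),\qquad
    (v,\nabla^\perp\psi)=-(\omega(v),\psi).
\end{equation}
In particular, $\norm{u\cdot\nabla u}_{V'}\le\norm{u}_4^2$.

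We also quote two facts about the Dirichlet problem. First, if
$\psi\in H^1_0(\Omega)$ and $\Delta\psi\in L^p(\Omega)$ with $2\le p<\infty$,
then
\begin{equation}\label{e:CZ}
    \norm{\psi}_{W^{2,p}}\le C(\Omega)\,p\,\norm{\Delta\psi}_p.
\end{equation}
This is the Calder\'on-Zygmund estimate, with the dependence on $p$ given in
\cite{Y1962}. Second, a harmonic function in $H^1(\Omega)$ that is constant
on each component of $\Gamma$ lies in $C^2(\overline\Omega)$ (Theorem 6.14 of
\cite{GT}). They have the following well-known consequence (compare Corollary
3.2 of \cite{K}).

\begin{lemma}\label{L:DivCurl}
    If $v\in V$ and $\omega(v)\in L^p(\Omega)$ with $2\le p<\infty$, then
    \[
        \norm{v}_{W^{1,p}}\le C(\Omega)\bigl(p\norm{\omega(v)}_p+\norm{v}_2\bigr).
    \]
\end{lemma}
\begin{proof}
    Let $\psi\in H^1_0(\Omega)$ solve $\Delta\psi=\omega(v)$ and put
    $h=v-\nabla^\perp\psi\in V$. Since $\omega(h)=0$, the field $h$ is
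    orthogonal to $\nabla^\perp\psi$, so $\norm{h}_2\le\norm{v}_2$. Extended
    by zero, $h$ is divergence-free on $\R^2$, so $h=\nabla^\perp\chi$ with
    $\chi\in H^1_{loc}(\R^2)$ locally constant outside $\overline\Omega$.
    Thus $\chi$ is harmonic in $\Omega$ and constant on each component of
    $\Gamma$. Such functions form a finite-dimensional subspace of
    $C^2(\overline\Omega)$, so $\norm{h}_{C^1}\le C\norm{h}_2$. Now apply
    \eqref{e:CZ} to $\psi$.
\end{proof}

\section{Weak Formulation}\label{S:Weak}

\begin{definition}\label{D:NS}
    Let $\nu>0$ and $u^0\in H$. A \textit{weak solution to the Navier-Stokes
    equations} with Navier boundary conditions is a field
    $u\in C([0,T];H)\cap L^2([0,T];V)$ such that $u(0)=u^0$ and, for every
    $v\in V$,
    \[
        \frac{d}{dt}(u,v)+(u\cdot\nabla u,v)+\nu(\nabla u,\nabla v)
            =\nu\int_\Gamma(\kappa-\alpha)\,u\cdot v .
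    \]
\end{definition}

These are the solutions in Theorem 8.4 of \cite{K}. We rewrite the viscous
term so that the boundary value of the vorticity appears in it.

\begin{lemma}\label{L:Curl}
    For all $u,v\in V$,
    \[
        (\nabla u,\nabla v)=(\omega(u),\omega(v))-\int_\Gamma\kappa\,u\cdot v.
    \]
\end{lemma}
\begin{proof}
    Let $z$ be any smooth vector field on $\overline\Omega$. Pointwise,
    \[
        \partial_iz^j\partial_iv^j-\omega(z)\omega(v)
        =\partial_iz^j\partial_jv^i=\dv(v\cdot\nabla z)-v\cdot\nabla\dv z.
    \]
    The last term has integral zero because $v\in H$. As
    $v=(v\cdot\ta)\ta$ on $\Gamma$,
    \[
        (\nabla z,\nabla v)-(\omega(z),\omega(v))
        =\int_\Gamma(v\cdot\ta)\bigl(\partial_{\ta}(z\cdot\n)
            -\kappa\,z\cdot\ta\bigr).
    \]
    Let $z\to u$ in $H^1(\Omega)$. Then $z\cdot\n\to0$ in $H^{1/2}(\Gamma)$,
    so $\partial_{\ta}(z\cdot\n)\to0$ in $H^{-1/2}(\Gamma)$. Since
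    $v\cdot\ta\in H^{1/2}(\Gamma)$, the identity follows.
\end{proof}

For $0<k\le\infty$, define the truncated boundary vorticity
\[
    b_k(u)=\max\bigl\{-k,\ \min\{k,\ (2\kappa-\alpha)\,u\cdot\ta\}\bigr\}
\]
and the operator $A_k:V\to V'$,
\[
    \pair{A_ku,v}=(\omega(u),\omega(v))-\int_\Gamma b_k(u)\,v\cdot\ta,
\]
which satisfies $\norm{A_ku}_{V'}\le C\norm{u}_V$. The \textit{truncated
problem} is to find $u\in X_T$ with
\begin{equation}\tag{$NS_k$}
    u'+u\cdot\nabla u+\nu A_ku=0\ \text{ in }L^2([0,T];V'),\qquad u(0)=u^0.
\end{equation}
By Lemma~\ref{L:Curl}, $(NS_\infty)$ is equivalent to Definition~\ref{D:NS}.
(A weak solution lies in $L^4([0,T]\times\Omega)$ by \eqref{e:Lady}, so its
equation places it in $X_T$.)

\section{Existence and Uniqueness}\label{S:Existence}

\noindent Truncation does not increase distances, so
$\abs{b_k(u)-b_k(v)}\le\abs{2\kappa-\alpha}\abs{u-v}$. For $u,v\in V$ and
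$w=u-v$, Lemma~\ref{L:Curl} and \eqref{e:Lady} therefore give
\begin{equation}\label{e:Monotone}
    \pair{A_ku-A_kv,w}\ge\norm{\nabla w}_2^2-C\norm{w}_{L^2(\Gamma)}^2
        \ge\tfrac12\norm{w}_V^2-C_*\norm{w}_2^2,
\end{equation}
where $C_*$ depends only on $\Omega$ and $\norm{\alpha}_{L^\infty(\Gamma)}$.
With this inequality the classical proof of well-posedness applies.

\begin{theorem}\label{T:Existence}
    For $u^0\in H$, $\nu>0$, and $0<k\le\infty$, problem $(NS_k)$ has
    exactly one solution, and
    \begin{equation}\label{e:Energy}
        \norm{u(t)}_2\le e^{C_*\nu t}\norm{u^0}_2.
    \end{equation}
\end{theorem}
\begin{proof}
    By the spectral theorem, $H$ has an orthonormal basis that is also an
    orthogonal basis of $V$. The projection $P_m$ onto its first $m$ elements
    has norm one on $V$, $H$, and $V'$. Let $u_m$ solve the locally Lipschitz
    system $u_m'+P_m(u_m\cdot\nabla u_m+\nu A_ku_m)=0$ with $u_m(0)=P_mu^0$.
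    By \eqref{e:Parts}, and \eqref{e:Monotone} with $v=0$,
    \[
        \frac{d}{dt}\norm{u_m}_2^2+\nu\norm{u_m}_V^2\le2C_*\nu\norm{u_m}_2^2.
    \]
    Hence $u_m$ exists on $[0,T]$, obeys \eqref{e:Energy}, and is bounded in
    $L^2([0,T];V)$. By the equation and \eqref{e:Lady}, it is bounded in
    $X_T$. A subsequence converges to some $u$ weakly in $X_T$ and strongly
    in $L^2([0,T];H)$. By \eqref{e:Lady} it also converges strongly in
    $L^2([0,T];L^4(\Omega))$ and in $L^2([0,T]\times\Gamma)$, so we can pass
    to the limit in $u_m\cdot\nabla u_m$ and in $b_k(u_m)$. Since
    $u_m(t)\to u(t)$ weakly in $H$ for each $t$, the limit satisfies $(NS_k)$
    and \eqref{e:Energy}.

    If $u$ and $v$ are two solutions and $w=u-v$, then
    \[
        \frac12\frac{d}{dt}\norm{w}_2^2+\frac\nu2\norm{w}_V^2-C_*\nu\norm{w}_2^2
        \le\norm{\nabla v}_2\norm{w}_4^2
        \le\frac\nu2\norm{w}_V^2+\frac C\nu\norm{v}_V^2\norm{w}_2^2,
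    \]
    and $w=0$ by Gronwall's lemma.
\end{proof}

\section{Bounding the Vorticity}\label{S:Vorticity}

\noindent Our test function comes from a linear scalar equation with
homogeneous boundary values. The second inequality in \eqref{e:AdjointBounds}
says that no more mass can leave through the boundary than there was to begin
with.

\begin{lemma}\label{L:Adjoint}
    Let $u\in X_T$, $0<t\le T$, and $\psi\in H^1_0(\Omega)$. There is a
    function $\zeta\in L^2([0,t];H^2\cap H^1_0(\Omega))$, with
    $\partial_s\zeta\in L^2([0,t]\times\Omega)$, such that
    \begin{equation}\label{e:Adjoint}
        \partial_s\zeta+u\cdot\nabla\zeta+\nu\Delta\zeta=0,\qquad\zeta(t)=\psi,
    \end{equation}
    and
    \begin{equation}\label{e:AdjointBounds}
        \norm{\zeta(0)}_{4/3}\le\norm{\psi}_{4/3},\qquad
        \nu\int_0^t\!\!\int_\Gamma\abs{\partial_\n\zeta}\le\norm{\psi}_1.
    \end{equation}
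\end{lemma}
\begin{proof}
    Take Galerkin approximations $\zeta_m$ to \eqref{e:Adjoint} in the
    eigenfunctions of the Dirichlet Laplacian, and test with $\Delta\zeta_m$.
    By \eqref{e:Lady} and \eqref{e:CZ}, the transport term contributes at
    most $C\norm{u}_4\norm{\nabla\zeta_m}_2^{1/2}\norm{\Delta\zeta_m}_2^{3/2}$,
    so
    \[
        -\frac{d}{ds}\norm{\nabla\zeta_m}_2^2+\nu\norm{\Delta\zeta_m}_2^2
            \le C\nu^{-3}\norm{u}_4^4\norm{\nabla\zeta_m}_2^2.
    \]
    As $\norm{u}_4^4$ is integrable, $\zeta_m$ is bounded in
    $L^\infty([0,t];H^1_0)\cap L^2([0,t];H^2)$. Then, on $[0,t]\times\Omega$,
    $\nabla\zeta_m$ is bounded in $L^4$, and so $u\cdot\nabla\zeta_m$ and
    $\partial_s\zeta_m$ are bounded in $L^2$. A weak limit $\zeta$ solves
    \eqref{e:Adjoint}.

    If $F$ is convex, $F'$ is Lipschitz, and $F'(0)=0$, then every solution
    in this class satisfies
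    \[
        \frac{d}{ds}\int_\Omega F(\zeta)
            =\nu\int_\Omega F''(\zeta)\abs{\nabla\zeta}^2\ge0,
    \]
    since $(u,\nabla F(\zeta))=0$. Taking $F(r)=(r^2+\delta)^{2/3}$ and
    letting $\delta\to0^+$ gives the first bound in \eqref{e:AdjointBounds}.

    Suppose that $\psi\ge0$. Taking $F(r)=\min\{r,0\}^2$ shows that
    $\zeta\ge0$. So for almost every $s$ we have $\partial_\n\zeta\le0$, this
    being the limit in $L^2(\Gamma)$ of $-\zeta(s,x-r\n)/r$ as $r\to0^+$.
    Integrating \eqref{e:Adjoint} over $[0,t]\times\Omega$ now gives
    \[
        \nu\int_0^t\!\!\int_\Gamma\abs{\partial_\n\zeta}
            =\int_\Omega\psi-\int_\Omega\zeta(0)\le\norm{\psi}_1.
    \]
    For general $\psi$, let $\zeta$ be the difference of the solutions whose
    final values are the positive and negative parts of $\psi$.
\end{proof}

\begin{theorem}\label{T:Uniform}
    Let $u^0\in V$ have vorticity $\omega^0\in L^4(\Omega)$, and let $u_\nu$
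    be the weak solution to the Navier-Stokes equations with initial velocity
    $u^0$. Then
    \[
        \norm{u_\nu}_{L^\infty([0,T];W^{1,4}(\Omega))}\le K
        \qquad\text{for all }\nu\in(0,1],
    \]
    where $K$ depends only on $\Omega$, $T$,
    $\norm{\alpha}_{L^\infty(\Gamma)}$, $\norm{u^0}_2$, and
    $\norm{\omega^0}_4$.
\end{theorem}
\begin{proof}
    Let $k$ be finite, let $u$ solve $(NS_k)$, and write $\omega=\omega(u)$.
    Fix $t>0$ with $u(t)\in V$, as holds for almost every $t$. Given
    $\psi\in H^1_0(\Omega)$, take $\zeta$ from Lemma~\ref{L:Adjoint} and put
    $v=\nabla^\perp\zeta$. By \eqref{e:Parts}, $v$ lies in $X_t$, with
    $\pair{v',z}=-(\partial_s\zeta,\omega(z))$ for $z\in V$. Moreover,
    \[
        \omega(v)=\Delta\zeta,\qquad v\cdot\ta=\partial_\n\zeta,\qquad
        (u\cdot\nabla u,v)=(\omega,u\cdot\nabla\zeta),
    \]
    the last because $u\cdot\nabla u=\omega u^\perp+\frac12\nabla\abs{u}^2$.
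    Thus \eqref{e:Product} and $(NS_k)$ give
    \[
        \frac{d}{ds}(u,v)
        =-(\omega,\ \partial_s\zeta+u\cdot\nabla\zeta+\nu\Delta\zeta)
            +\nu\int_\Gamma b_k(u)\,\partial_\n\zeta,
    \]
    and the first term on the right vanishes. Integrating in time and using
    \eqref{e:Parts},
    \[
        (\omega(t),\psi)=(\omega^0,\zeta(0))
            -\nu\int_0^t\!\!\int_\Gamma b_k(u)\,\partial_\n\zeta.
    \]
    Since $\abs{b_k(u)}\le k$, it follows from \eqref{e:AdjointBounds} that
    $\abs{(\omega(t),\psi)}\le\norm{\omega^0}_4\norm{\psi}_{4/3}+k\norm{\psi}_1$.
    As $\psi$ is arbitrary,
    \[
        \norm{\omega(t)}_4\le\norm{\omega^0}_4+\abs{\Omega}^{1/4}k.
    \]

    By \eqref{e:Energy}, $\norm{u(t)}_2\le e^{C_*T}\norm{u^0}_2$ whatever the
    value of $k$. So Lemma~\ref{L:DivCurl}, followed by \eqref{e:GN}, gives
    \[
        \norm{u(t)}_{W^{1,4}}\le C_1(1+k),\qquad
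        \norm{(2\kappa-\alpha)\,u(t)\cdot\ta}_{L^\infty(\Gamma)}
            \le C_2(1+k)^{2/3},
    \]
    where $C_1$ and $C_2$ depend only on the quantities listed in the
    statement. Choose $k$ so that $C_2(1+k)^{2/3}\le k$. Then
    $b_k(u)=b_\infty(u)$ almost everywhere, so $u$ solves $(NS_\infty)$. By
    uniqueness $u=u_\nu$, and we can take $K=C_1(1+k)$.
\end{proof}

\section{Vanishing Viscosity}\label{S:VV}

\noindent For $M>0$ and $\phi:(1,\infty)\to[0,\infty)$, let
\[
    \beta_{M,\phi}(r)=\inf_{1<p<\infty}M^{1/p}r^{1-1/p}\phi(p),\qquad r\ge0.
\]
This function is nondecreasing, concave, and at most $Cr^{1/2}$, hence
continuous. It is positive for $r>0$ if $\inf\phi>0$. Changing $M$ changes it
by a factor that is bounded above and below.

\begin{definition}\label{D:Yudovich}
    A field $u^0\in V$ with vorticity $\omega^0$ has \textit{Yudovich
    vorticity} if $\phi_0(p)=p\norm{\omega^0}_p$ is finite for all
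    $p\in(1,\infty)$ and $\int_0^1dr/\beta_{1,\phi_0}(r)=\infty$.
\end{definition}

For such $u^0$, Yudovich's theorem \cite{Y1963,Y1995} provides a unique
$\ub\in L^2([0,T];V)$, with $\omega(\ub)$ and $\partial_t\ub$ in
$L^\infty([0,T];L^p(\Omega))$ for all finite $p$, that solves the Euler
equations in the sense that $\ub'+\ub\cdot\nabla\ub=0$ in $V'$ and
$\ub(0)=u^0$. It satisfies $\norm{\ub(t)}_2=\norm{u^0}_2$ and
$\norm{\omega(\ub(t))}_p\le\norm{\omega^0}_p$. By Lemma~\ref{L:DivCurl}, and
H\"older's inequality when $p<2$, there is a $C_0=C_0(\Omega)$ such that
\begin{equation}\label{e:phi}
    2\norm{\nabla\ub(t)}_p\le\phi(p)
        :=C_0\bigl(p\norm{\omega^0}_{\max\{p,2\}}+\norm{u^0}_2\bigr),
    \qquad1<p<\infty.
\end{equation}
For $p\ge2$ this is the function $\phi$ of \cite{K}. We exclude $u^0=0$, for
which all the solutions vanish.

\begin{theorem}\label{T:Main}
    Assume that $\Gamma$ is $C^{2,\epsilon}$ and $\alpha\in L^\infty(\Gamma)$.
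    Let $T>0$, let $u^0\in V$ be nonzero and have Yudovich vorticity, and let
    $u_\nu$ and $\ub$ be the solutions to the Navier-Stokes and Euler
    equations with initial velocity $u^0$. There are positive constants $R$,
    $C'$, and $M\ge1$, depending only on $\Omega$, $T$,
    $\norm{\alpha}_{L^\infty(\Gamma)}$, and $u^0$, with the following
    property. If $\beta=\beta_{M,\phi}$ and $f(\nu)$ is defined by
    \begin{equation}\label{e:f}
        \int_{R\nu}^{f(\nu)}\frac{dr}{\beta(r)}=T,
    \end{equation}
    then for all $\nu\in(0,1]$,
    \begin{equation}\label{e:Rate}
    \begin{split}
        \norm{u_\nu-\ub}_{L^\infty([0,T];L^2(\Omega))}&\le f(\nu)^{1/2},\\
        \norm{u_\nu-\ub}_{L^\infty([0,T];L^2(\Gamma))}&\le C'f(\nu)^{1/4}.
    \end{split}
    \end{equation}
    Moreover $f(\nu)\to0$ as $\nu\to0$, so that $u_\nu\to\ub$ in
    $L^\infty([0,T];L^2(\Omega)\cap L^2(\Gamma))$.
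\end{theorem}
\begin{proof}
    Since $0<\beta(r)\le Cr^{1/2}$ for $r>0$, \eqref{e:f} determines $f(\nu)$.
    Put $w=u_\nu-\ub\in X_T$ and $L(t)=\norm{w(t)}_2^2$. Subtracting the two
    equations and using \eqref{e:Product} and \eqref{e:Parts},
    \[
        L'=-2\nu\pair{A_\infty u_\nu,w}-2(w\cdot\nabla\ub,w),\qquad L(0)=0.
    \]
    By Theorem~\ref{T:Uniform} and \eqref{e:phi}, $u_\nu$ and $w$ are bounded
    in $L^\infty([0,T];W^{1,4}(\Omega))$ uniformly in $\nu\in(0,1]$. We can
    therefore choose $R>0$ and $M\ge1$, independent of $\nu$, so that
    $2\abs{\pair{A_\infty u_\nu,w}}\le R/T$ and $\abs{w}^2\le M$ almost
    everywhere. For each $p\in(1,\infty)$, H\"older's inequality gives
    \[
        2\int_\Omega\abs{w}^2\abs{\nabla\ub}
        \le2M^{1/p}\int_\Omega\abs{w}^{2-2/p}\abs{\nabla\ub}
        \le M^{1/p}L^{1-1/p}\phi(p).
    \]
    Taking the infimum over $p$ and integrating in time,
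    \[
        L(t)\le Y(t):=R\nu+\int_0^t\beta(L(s))\,ds.
    \]
    Since $Y'=\beta(L)\le\beta(Y)$, we have
    $\int_{R\nu}^{Y(t)}dr/\beta(r)\le t\le T$, so $L(t)\le f(\nu)$. This is
    the first bound in \eqref{e:Rate}. The second follows from it, from
    \eqref{e:Lady}, and from the uniform bound on $\norm{w}_V$.

    Finally, \eqref{e:f} forces $f(\nu)\to0$ provided that
    $\int_0^1dr/\beta(r)=\infty$. If $\omega^0\ne0$, then
    $\inf_p\norm{\omega^0}_p>0$, so $\phi\le C\phi_0$ and the integral
    diverges by Definition~\ref{D:Yudovich}. If $\omega^0=0$, then
    $\phi(p)\le Cp$, and the choice $p=\log(1/r)$ gives
    $\beta(r)\le Cr\log(1/r)$ for small $r$, with the same conclusion.
\end{proof}

The bounds \eqref{e:Rate} are the ones that the argument in \cite{K} yields,
and they agree with the rate displayed in its introduction. The statement of
Theorem 8.4 in the 2004 arXiv version, however, has $f$ and $f^{1/2}$ in
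place of $f^{1/2}$ and $f^{1/4}$. That form follows on enlarging $\phi$.

\begin{cor}\label{C:Printed}
    In the setting of Theorem~\ref{T:Main}, let
    $\widetilde\phi(p)=2\phi(p)+p/T$, and define $\widetilde f$ by
    \eqref{e:f} with $\widetilde\beta=\beta_{M,\widetilde\phi}$ in place of
    $\beta$. Then $\widetilde f(\nu)\to0$ as $\nu\to0$, and for all
    $\nu\in(0,1]$,
    \[
        \norm{u_\nu-\ub}_{L^\infty([0,T];L^2(\Omega))}\le\widetilde f(\nu),\quad
        \norm{u_\nu-\ub}_{L^\infty([0,T];L^2(\Gamma))}\le C'\widetilde f(\nu)^{1/2}.
    \]
\end{cor}
\begin{proof}
    The last paragraph of the preceding proof applies equally to
    $\widetilde\phi$, so $\widetilde f(\nu)\to0$. It remains to show that
    $f^{1/2}\le\widetilde f$. As $\widetilde\beta\ge2\beta$, we have
    $f\le\widetilde f$, which settles the case $f\ge1$. For $r<1$, the
    inequality $e^x\ge ex$ gives $pr^{-1/p}\ge e\log(1/r)$, and so
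    $\widetilde\beta(r)\ge(e/T)\,r\log(1/r)$. Hence, if $f<1$,
    \[
        \int_{R\nu}^{\sqrt f}\frac{dr}{\widetilde\beta(r)}
        \le\frac T2+\frac Te\int_f^{\sqrt f}\frac{dr}{r\log(1/r)}
        =\frac T2+\frac{T\log2}{e}<T.\qedhere
    \]
\end{proof}

When $\omega^0\ne0$ we have $\widetilde\phi\le C\phi$, so the conclusion of
the corollary also holds with $\phi$ itself once the unspecified constant
$C_0$ in \eqref{e:phi} is increased, depending on $T$ and $u^0$.
Appendix~\ref{S:Exponent} shows that some enlargement of $\phi$ is necessary.

\appendix
\section{The Exponent in the Rate}\label{S:Exponent}

\noindent The two examples here play no part in the proofs above. They show
that the bound $\norm{u_\nu-\ub}_{L^\infty([0,T];L^2(\Omega))}\le f(\nu)$ can
fail if $\phi$ is left as in \eqref{e:phi}. In both, $\ub=u^0$ is steady and
$u_\nu$ is circularly symmetric by uniqueness, so the nonlinear term is a
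gradient and drops out.

First, let $\Omega$ be the unit disk, $\alpha=2$, and $u^0=x^\perp$. Then
$\omega(u_\nu)$ solves the heat equation with initial value $2$ and boundary
value $0$. If $\lambda_j\sim\pi^2j^2$ are the radial Dirichlet eigenvalues,
then for small $\nu$,
\[
    \norm{u_\nu(T)-u^0}_2^2
    =16\pi\sum_j\lambda_j^{-2}\bigl(1-e^{-\nu\lambda_jT}\bigr)^2
    \ge c(\nu T)^{3/2}.
\]
On the other hand, if $\phi(p)\le ap$, the choice $p=\log(M/r)$ gives
$f(\nu)=O(\nu^{\exp(-eaT)})$ for any $M$ and $R$. If $a$ does not depend on
$T$, this is $o(\nu^{3/4})$ when $T$ is small.

Second, let $\Omega$ be an annulus centered at the origin, $\alpha=0$, and
$u^0=x^\perp/\abs{x}^2$. Now $\omega^0=0$, so $\phi$ is constant and
$f(\nu)=O(\nu)$ whatever the value of $C_0$. By Theorems \ref{T:Uniform} and
\ref{T:Main}, $u_\nu\to u^0$ weakly in $L^2([0,T];V)$, so for every $v\in V$,
\[
    \frac1\nu(u_\nu(T)-u^0,v)=-\int_0^T\pair{A_\infty u_\nu,v}
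    \longrightarrow2T\int_\Gamma\kappa\,u^0\cdot v.
\]
The limit is a nonzero functional of $v$ that vanishes on compactly supported
fields, which are dense in $H$. It is therefore not bounded in the
$L^2(\Omega)$-norm, and $\norm{u_\nu(T)-u^0}_2$ is not $O(\nu)$.

\end{document}
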